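# Trapdoored Gaussian matrices from planted clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplying a vector by an $n\times n$ Gaussian matrix takes about $n^2$ operations. This paper asks whether the matrix can be replaced by one that has a much smaller circuit, yet cannot be told from the original by any efficient test. Over finite fields, such trapdoored matrices follow from the hardness of learning parity with noise. Over the reals, the existing construction assumes outright that a particular fast candidate is pseudorandom. We show that the planted clique hypothesis suffices. Under this hypothesis, for every $\varepsilon>0$, Gaussian and Haar orthogonal matrices have substitutes with circuits of size $n^{3/2+\varepsilon}$ and negligible distinguishing advantage. A simpler construction has size $n^{7/4+\varepsilon}$ and can also be sampled in that time. The starting point is the Gaussianization of planted clique that Ma and Wu introduced for submatrix detection.

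## 1. Introduction

Gaussian matrices are a basic tool in dimension reduction, compressed sensing and randomized linear algebra. Their rotational invariance makes algorithms easy to analyze, but they are expensive to store and to apply. The usual remedy is to substitute a structured matrix and to prove the required guarantee again, one application at a time; see, for instance, [1, 7, 11].

Vaikuntanathan and Zamir [21] proposed a general alternative. If a fast matrix is computationally indistinguishable from a random one, it inherits every efficiently checkable guarantee at once. They constructed such matrices over finite fields from standard cryptographic assumptions. Their construction over the reals rests instead on the conjecture that a short run of Kac's random walk is indistinguishable from a Haar rotation. This leaves a basic question: does any established hardness assumption yield a truly subquadratic substitute for a Gaussian matrix?

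### 1.1. Problem formulation

A *linear circuit* is a straight-line program in which each gate computes a real linear combination of two earlier values. Its size is its number of gates, and we identify it with the matrix it computes. A quantity is *negligible* if it is $n^{-\omega(1)}$. An event holds *with overwhelming probability* (w.o.p.) if it fails with negligible probability. For random matrices $A$ and $B$, we write $A\approx B$ if every polynomial-size test has negligible advantage in distinguishing them. Tests are defined precisely in Section 3.

**Definition 1.** A random $n\times n$ matrix $A$ has a *trapdoor of size* $s$ if a randomized polynomial-time algorithm outputs a linear circuit $C$ of size at most $s$ that can be coupled with a matrix $G$ such that
$$
G\approx A\qquad\text{and}\qquad \|C-G\|\le n^{-\omega(1)}\quad\text{w.o.p.}
$$

In particular, the entries of $C$, read to $O(\log n)$ bits, are indistinguishable from those of $A$. The test sees all $n^2$ entries but not the circuit. Indistinguishability can only be computational, because the signs of a Gaussian matrix already contain $n^2$ random bits.

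### 1.2. The savings afforded by complexity constraints

Our main result, Theorem 1 in Section 4, assumes the planted clique hypothesis. It gives Gaussian and Haar matrices trapdoors of size $n^{3/2+\varepsilon}$. It also gives trapdoors of size $n^{7/4+\varepsilon}$ whose sampling time is $n^{7/4+\varepsilon}$.

Ma and Wu [15] showed how to turn the edges of a random graph into Gaussian variables so that a planted clique becomes a submatrix of elevated mean. They used this to prove that the submatrix is hard to detect. We use the same fact constructively. A hidden rank-one block of side nearly $\sqrt n$ costs about $\sqrt n$ operations to apply, and its squared Frobenius norm is nearly $n$. About $n$ such blocks therefore carry as much energy as a Gaussian matrix, at a total cost of about $n^{3/2}$.

Three obstacles separate this count from a proof.

1. Each block can be detected with inverse-polynomial advantage, and these advantages accumulate. We cancel them by following each block with about $\sqrt n$ carefully chosen plane rotations.
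2. The sum of the blocks has the wrong singular values. We retain only its rotational invariance, and from that we build a Haar matrix.
3. The blocks are hidden only in the presence of dense Gaussian noise. However, their sum is polynomially larger than the noise. Feeding the output back in as the noise of another round makes the dense part negligible.

We do not reach the near-linear size conjectured in [21], and we do not prove the conjecture about Kac's walk.

### 1.3. Related works

Trapdoored matrices were studied by Sotiraki [19]. Near-linear constructions over finite fields are due to Vaikuntanathan and Zamir [21] and to Braverman and Newman [3]. These constructions speed up multiplication modulo a prime, which does not determine the product over the reals. To our knowledge, no trapdoor of size $n^{2-c}$, for a constant $c>0$, has previously been obtained for Gaussian or Haar matrices from an assumption formulated independently of this problem.

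Reductions from planted clique to statistical problems, such as [2, 4, 15], have mainly served as lower bounds. Constructive uses of the hypothesis include the cryptographic schemes of [12]. Besides Gaussianization, we borrow two ideas from this literature. Lemma 3 uses the embedding argument with which Hirahara and Shimizu [10] amplify small success probabilities. Lemma 4 is a Gaussian version of the argument of Nagda and Raghavendra [18] that, under the hypothesis, efficient tests do no better than low-degree polynomials. We prove both lemmas in the form we need. The transport in Lemma 5 is a discrete analogue of Moser's construction [17].

### 1.4. Organization of the paper

Section 2 compares sparse and spherical spikes. Section 3 defines tests on real matrices and gives a tool for making advantages negligible. Section 4 states the main theorem and derives it from a sequence of lemmas. Section 5 discusses consequences and limitations. The lemmas are proved in Section 6.

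### 1.5. Notation

We write $\|A\|$ for the operator norm and $|x|$ for the Euclidean norm. Unless stated otherwise, $W$ is an $n\times n$ matrix with independent $N(0,1)$ entries, and random objects introduced separately are independent. For a function $f$ of a matrix, $\|f\|_q=(\mathbb E|f(W)|^q)^{1/q}$. The letters $H,H'$, with or without subscripts, denote Haar elements of $SO(n)$. A law or a function is *invariant* if it is unchanged by left and right multiplication by $SO(n)$. Negligible terms are written $\mathrm{negl}$.

## 2. Sparse and spherical spikes

Fix a rational $\delta\in(0,1/16]$ and let $K=\lfloor n^{1/2-\delta}\rfloor$. For $0<\mu\le1/2$, put $\beta=\mu K$ and define the *sparse spike* and the *spherical spike* by
$$
X=\mu\,\xi\zeta^{\top},\qquad \widetilde X=\beta\,uv^{\top}.
$$
Here $\xi,\zeta$ are uniform among the vectors in $\{0,\pm1\}^n$ with $K$ nonzero entries, and $u,v$ are uniform unit vectors. Note that $HXH'$ has the law of $\widetilde X$.

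In the orthonormal Hermite basis $(h_\alpha)$, the likelihood ratio of $W+X$ with respect to $W$ is $\sum_\alpha \mathbb E[X^\alpha]h_\alpha/\sqrt{\alpha!}$. Let $L_d$ be its part of degree at most $d$. Let $\widetilde L$ be the likelihood ratio of $W+\widetilde X$, and define $\widetilde L_d$ in the same way.

**Lemma 1.** *For fixed integers $0\le d\le d'$,*
$$
\|L_{d'}-L_d\|_2=O(\mu^{d+1}),\qquad
\|\widetilde L-\widetilde L_d\|_2\le2\mu^{d+1},\qquad
\|L_d-\widetilde L_d\|_2=O(\mu^4).
$$

We also use Gaussian hypercontractivity: $\|p\|_q\le(q-1)^{d/2}\|p\|_2$ for $q\ge2$ and every polynomial $p$ of degree $d$. For bounded degree, it gives
$$
|p(W)|\le n^{\delta/2}\|p\|_2\quad\text{w.o.p.}\tag{1}
$$
Suppose that $p,p'$ have bounded degree, $\|p'-1\|_2=O(n^{-\delta})$ and $\|p-p'\|_2=O(n^{-\delta}\eta)$, where $\eta\le1$. By (1), w.o.p. $p'\ge1/2$ and $p-p'\le\eta/2$. Applying Cauchy–Schwarz on the exceptional event, we get
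$$
\mathbb E[F(W)p(W)]\le(1+\eta)\,\mathbb E[F(W)p'(W)]+\mathrm{negl}\tag{2}
$$
for every function $F$ with values in $[0,1]$.

## 3. Discretized tests and computational domination

### Discretized tests

As in [15], complexity is defined on discretized data. Let $[A]_t$ be obtained by clipping each entry of $A$ to $[-2^t,2^t]$ and rounding it, randomly and without bias, to a neighboring multiple of $2^{-t}$. A *test* is a randomized Boolean circuit of polynomial size applied to $[A]_t$, where $t$ is at most polynomial in $n$. We identify a test with its acceptance probability $F(A)$, which is $n^22^t$-Lipschitz in the entrywise maximum norm. Tests on tuples of matrices are defined likewise.

We describe our maps in real arithmetic. They evaluate polynomials, sample from explicit densities, and take inverses and square roots of well-conditioned matrices. Wherever a threshold must be checked, there is slack, and the threshold can be randomized. Outside an event of negligible probability, each map can therefore be simulated to any exponentially small error in polynomial time. Hence a test composed with one of these maps is again a test, up to negligible error.

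### Domination

Write $A\preceq_\eta B$ if every test satisfies
$$
\mathbb EF(A)\le(1+\eta)\,\mathbb EF(B)+\mathrm{negl}.
$$
Both $\approx$ and $\preceq_\eta$ are preserved by efficient randomized maps, such as adding an independent, efficiently samplable matrix. We also compose chains of polynomially many such relations, in which case the factors $1+\eta$ multiply. The total error remains negligible, because tests are nonuniform and we may fix the worst link for each $n$.

A *random plane rotation* picks a uniform pair of coordinates and rotates them through a uniform angle. Successive rotations form Kac's walk on $SO(n)$. Its transition operator is positive semidefinite, and its spectral gap on $L^2(SO(n))$ is
$$
\frac{n+2}{2n(n-1)}\ge\frac1{2n};\tag{3}
$$
see [5, 16]. A *Kac matrix* is a product of $\lceil n\log^2n\rceil$ independent random plane rotations. The next lemma is unconditional. It turns domination into indistinguishability.

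**Lemma 2.** *Suppose that $A\preceq_2B$ and that $B$ has an invariant law. If $R,R'$ are Kac matrices, then $RAR'\approx HAH'$.*

## 4. Trapdoors under the planted clique hypothesis

Let $\mathcal G(N,1/2)$ be the Erdős–Rényi graph. Let $\mathcal G(N,1/2,\kappa)$ be the same graph with a clique added on $\kappa$ uniformly chosen vertices.

**Hypothesis 1.** *If $\limsup_N\log\kappa_N/\log N<1/2$, then every sequence of randomized polynomial-size circuits for testing $\mathcal G(N,1/2)$ against $\mathcal G(N,1/2,\kappa_N)$ has Type-I+II error with positive limit inferior.*

This is Hypothesis 1 of [15], stated for nonuniform tests and with any positive constant in place of $2/3$.

**Theorem 1.** *Assume Hypothesis 1, and let $\varepsilon>0$. For large $n$, the standard Gaussian $n\times n$ matrix and the Haar matrix on $O(n)$ each have:*

*(a) a trapdoor of size $n^{3/2+\varepsilon}$;*

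*(b) a trapdoor of size $n^{7/4+\varepsilon}$ that can be sampled in time $n^{7/4+\varepsilon}$.*

Hypothesis 1 is assumed for the rest of the paper. Section 4.1 treats one spike, Section 4.2 treats many, and Section 4.3 removes the dense noise.

### 4.1. Planted clique and a single spike

The Gaussianization lemma of Ma and Wu [15, Lemma 2] states the following. For $M\ge3$ and $0<\mu\le1/(2M)$, there are distributions $\mathcal F_0,\mathcal F_1$ with explicit densities on $[-M,M]$ such that
$$
\mathsf{TV}\big(\mathcal F_1,N(\mu,1)\big)\le e^{(1-M^2)/2},\qquad
\mathsf{TV}\big(\tfrac12\mathcal F_0+\tfrac12\mathcal F_1,N(0,1)\big)\le e^{-M^2/2}.\tag{4}
$$
We take $M=\log n$, which makes both errors negligible. Let $X^\circ$ be the sparse spike of amplitude $\mu^\circ=1/(2\log n)$. The first consequence of (4) is that efficiently recognizable rare events stay rare when a spike is added.

**Lemma 3.** *Fix $a>0$. If a test satisfies $\mathbb EF(W)\le n^{-a-3}$ for all large $n$, then $\mathbb EF(W+X^\circ)\le n^{-a}$ for all large $n$.*

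For a slightly weaker spike, the behavior of every test can be described to any polynomial accuracy.

**Lemma 4.** *Let $\mu\le n^{-2\delta}$. For every $a>0$ there is $d_0$ such that, for every fixed $d\ge d_0$, every test $F$ and all large $n$,*
$$
\big|\mathbb EF(W+X)-\mathbb E[F(W)L_d(W)]\big|\le n^{-a}.
$$

Apply (2) with $p=L_d$ and $p'=\widetilde L_d$, and then replace $\widetilde L_d$ by $\widetilde L$ using Lemma 1. Since $a$ and $d$ can be arbitrarily large,
$$
W+X\preceq_\eta W+\widetilde X\qquad\text{with }\eta=n^\delta\mu^4,\tag{5}
$$
whenever $\mu\le n^{-2\delta}$.

### 4.2. Adding many spikes

Relation (5) allows about $1/\eta$ spikes to be added before its factor becomes large. The next lemma goes further. A few rotations make the loss tiny, and subtracting a spherical spike restores the noise so that it can be used again.

**Lemma 5.** *Let $\mu=n^{-2\delta}$. There is a randomized polynomial-time map $A\mapsto(R,R',\widehat X)$, where $R$ and $R'$ are products of at most $\lceil\sqrt n\rceil$ plane rotations, such that for $A=W+X$,*
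$$
(RAR'-\widehat X,\ \widehat X)\preceq_{n^{-2}}(W,\ \widetilde X).
$$

We also need the sum of many spikes to be well conditioned.

**Lemma 6.** *There is a constant $c_0\in(0,1/100]$ with the following property. Let $\mu\le n^{-2\delta}$ and $1\le b\le K$. Let each of $S_1,\dots,S_J$ be a sum of $b$ independent sparse spikes, where $J$ is polynomially bounded and $\sigma^2:=Jb\beta^2/n^2\ge n^{2\delta}$. Then w.o.p. the first $\lfloor c_0n\rfloor$ columns of*
$$
W+\sum_{j\le J}H_jS_jH_j'
$$
*form a matrix with all singular values in $[0.95\sigma\sqrt n,\,1.05\sigma\sqrt n]$.*

These lemmas give an inexpensive way to enlarge Gaussian noise by a polynomial factor while appearing to preserve invariance.

**Proposition 1.** *There is a randomized polynomial-time map $W\mapsto Y=UWU'+S$, with $U,U'$ orthogonal, that has the following properties.*

*(i) $Y\approx Y^*$ for an invariant $Y^*$. W.o.p., the first $\lfloor c_0n\rfloor$ columns of $Y^*$ have singular values in $[0.9\sigma\sqrt n,\,1.1\sigma\sqrt n]$, for a known number $\sigma\ge n^\delta$.*

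*(ii) The map outputs a circuit of size $n^{3/2+9\delta}$ that applies $UWU'+S$ using one call to $W$.*

*A second map has the same properties with size $n^{7/4+6\delta}$. It produces its circuit in that time, without reading $W$.*

*Proof.* In both constructions, $J=\lceil n^{2+2\delta}/(b\beta^2)\rceil$.

We begin with the second map. Take $\mu=n^{-1/8}$ and $b=K$, so that $J=O(n^{3/4+5\delta})$. With $S_j$ as in Lemma 6 and Kac matrices $R_j,R_j'$, set
$$
Y=W+\sum_{j\le J}R_jS_jR_j'.
$$
Each summand has size $O(n\log^2n)$, which gives the bounds on size and time.

In (5) we have $\eta=n^{\delta-1/2}\le1/K$. Replacing the spikes one at a time gives
$$
W+S_1\preceq_2W+\widetilde X_1+\dots+\widetilde X_K .
$$
The right side is invariant. Lemma 2 and the invariance of $W$ imply that $W+R_1S_1R_1'\approx W+H_1S_1H_1'$. Replacing the $J$ summands one at a time gives $Y\approx W+\sum_jH_jS_jH_j'$, and Lemma 6 completes (i).

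For the first map, take $\mu=n^{-2\delta}$ and $b=1$, so that $J=O(n^{1+8\delta})$. Start from $(W_0,Z_0)=(W,0)$. At step $j$, draw a sparse spike $X_j$, apply Lemma 5 to $W_{j-1}+X_j$, and set
$$
W_j=R_j(W_{j-1}+X_j)R_j'-\widehat X_j,\qquad Z_j=R_jZ_{j-1}R_j'+\widehat X_j.
$$
The dense matrices $\widehat X_j$ cancel in the sum $Y_j=W_j+Z_j$, which satisfies
$$
Y_j=R_j(Y_{j-1}+X_j)R_j'.
$$
Thus each step adds only $O(\sqrt n)$ gates to the circuit for $Y_j$.

Let $I_j=(W,\widetilde X_1+\dots+\widetilde X_j)$, and suppose that step $j$ is applied to $I_{j-1}$. Its second component is invariant and independent of the first. After rotation by $R_j,R_j'$, that component therefore has the same law and is independent of $(W_j,\widehat X_j)$. By Lemma 5, the result of the step is $\preceq_{n^{-2}}I_j$. The remaining steps are efficient and $J=o(n^2)$, so composing these relations gives
$$
Y_J\preceq_1W+\widetilde X_1+\dots+\widetilde X_J.\tag{6}
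$$

Output $Y=RY_JR'$ for Kac matrices $R,R'$. By Lemma 2, $Y\approx Y^*:=HY_JH'$. The right side of (6) is invariant, so (6) also holds with $Y^*$ on the left. Singular values can be computed efficiently, so the conclusion of Lemma 6 transfers to $Y^*$ with the slack allowed in (i). ∎

### 4.3. Proof of Theorem 1

We use two elementary constructions.

First, let $\Lambda$ be the $m\times m$ bidiagonal matrix with independent entries $\chi_m,\dots,\chi_1$ on the diagonal and $\chi_{m-1},\dots,\chi_1$ below it. Its singular values have the same law as those of a standard Gaussian matrix [8]. Hence $O_1\Lambda O_2$ is standard Gaussian when $O_1,O_2$ are Haar on $O(m)$. Since $\|\Lambda\|\le3\sqrt m$ w.o.p., it suffices to prove the theorem for Haar matrices.

Second, let $Q$ be an $m\times r$ matrix with orthonormal columns, and let $E$ consist of the first $r$ columns of $I_m$. If $D=I_r-Q^\top E$ is invertible, define
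$$
\Omega(Q)=I_m-(Q-E)D^{-1}(Q-E)^\top .
$$
The identity $(Q-E)^\top(Q-E)=D+D^\top$ shows that $\Omega(Q)$ is orthogonal. Moreover $\Omega(Q)E=Q$. If $Q$ is a uniform frame and $O_3$ is Haar on $O(m-r)$, it follows that $\Omega(Q)\operatorname{diag}(I_r,O_3)$ is Haar on $O(m)$. This is the subgroup algorithm of [6].

**The sampler.** For $m\le n$ and $\ell\ge0$, we define a procedure $\mathsf H(m,\ell)$ that returns an orthogonal matrix $O$ and a circuit $C$. If $m\le\sqrt n$, then $O$ is Haar and $C$ is its dense circuit. If $m>\sqrt n$ and $\ell=0$, then $O$ is Haar and $C=0$. Otherwise, put $r=\lfloor c_0m\rfloor$ and proceed as follows.

1. *(Noise.)* Obtain $O_1,O_2$ from two calls to $\mathsf H(m,\ell-1)$, and form $O_1\Lambda O_2$.
2. *(Amplification.)* Apply Proposition 1 in dimension $m$ to this matrix. Let $B$ be the first $r$ columns of $Y/(\sigma\sqrt m)$.
3. *(Orthogonalization.)* Set $Q=B(B^\top B)^{-1/2}$.
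4. *(Completion.)* Obtain $O_3$ from $\mathsf H(m-r,\ell)$, and return $O=\Omega(Q)\operatorname{diag}(I_r,O_3)$.

We replace $\Omega(Q)$ by $I_m$ unless
$$
\|B^\top B-I_r\|\le\tfrac12\qquad\text{and}\qquad\|Q^\top E\|\le\tfrac12.\tag{7}
$$

The circuit $C$ follows the formulas in steps 1–4, with $O_1,O_2,O_3$ replaced by their circuits. It replaces the inverse square root by its power series in $I_r-B^\top B$, and $D^{-1}$ by its power series in $Q^\top E$. Both series are truncated after $\lceil\log^2n\rceil$ terms. Transposes are applied by reversing circuits, which multiplies the size by at most a constant and adds $O(n)$ gates.

We run $\mathsf H(n,\ell_*)$ with $\ell_*=\lceil\log\log n\rceil$. A chain of calls through step 4 has length $O(\log n)$. The total number of calls is therefore $O(\log n)^{\ell_*}=n^{o(1)}$.

**Indistinguishability.** Consider one call, and suppose that $O_1,O_2,O_3$ are truly Haar. Then the input to step 2 is Gaussian, so $Y\approx Y^*$. Since $\sqrt n<m\le n$, the notions of polynomial and negligible are the same for $m$ and $n$.

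With $Y^*$ in place of $Y$, we have $\|B^\top B-I_r\|\le0.21$ w.o.p., and $Q$ is a uniform frame by invariance. A uniform frame is the polar factor of an $m\times r$ Gaussian matrix. The standard bounds on Gaussian singular values [22] therefore give, w.o.p.,
$$
\|Q^\top E\|\le\frac{3\sqrt r}{\sqrt m-2\sqrt r}\le\frac38 .
$$
Thus (7) holds with slack, and the output of the call is indistinguishable from Haar.

Now replace the outputs of all calls by true Haar matrices, one at a time, starting from the leaves of the recursion. The rest of the computation is efficient, so the final $O$ is indistinguishable from Haar. Condition (7) is efficiently checkable, so the same argument shows that w.o.p. it holds in every call of the actual procedure.

**Accuracy.** Let $e_\ell$ be the largest value of $\|C-O\|$ among calls at level $\ell$, so that $e_0\le1$. Suppose that $e_{\ell-1}\le1$. The circuit in step 1 then has error at most $9\sqrt m\,e_{\ell-1}$. Since $Y=UWU'+S$ with $U,U'$ orthogonal, the circuit for $B$ has error at most
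$$
9e_{\ell-1}/\sigma\le9n^{-\delta/2}e_{\ell-1}.
$$
In a fixed neighborhood of (7), both power series converge geometrically and have bounded Lipschitz constants in operator norm. Each $\Omega(Q)$ is therefore computed with error $O(n^{-\delta/2}e_{\ell-1})+\mathrm{negl}$. Unrolling step 4 expresses $O$ as a product of $O(\log n)$ orthogonal factors. Hence
$$
e_\ell\le n^{-\delta/3}e_{\ell-1}+\mathrm{negl},
$$
and $e_{\ell_*}$ is negligible.

**Size.** Let $s$ be the size bound in Proposition 1, and let $s_\ell$ be the largest circuit size at level $\ell$. Then $s_0=O(n)$ and $s_\ell\le(\log n)^{O(1)}(s_{\ell-1}+s)$. It follows that $s_{\ell_*}\le s\,n^{o(1)}$. Taking $\delta\le\varepsilon/10$ proves (a) and the size bound in (b).

With the second map of Proposition 1, the circuit does not depend on the Haar matrices of dimension greater than $\sqrt n$ at level zero. These matrices, and the exact matrices built from them, are needed only in the analysis. The circuit can thus be sampled in time $s\,n^{o(1)}$, which completes (b). ∎

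## 5. Discussion

### 5.1. Algorithms that use Gaussian matrices

Consider a polynomial-time algorithm that makes $q$ adaptive products of a Gaussian matrix with polynomially bounded vectors. Suppose that it reads the answers to $O(\log n)$ bits with random rounding, and that its success can be checked efficiently from its input and transcript. The algorithm and its checker together form a test. By Theorem 1(b), the products can be carried out in $q\,n^{7/4+\varepsilon}$ operations, including sampling, with a negligible change in the success probability. After polynomial preprocessing, part (a) reduces this to $q\,n^{3/2+\varepsilon}$.

Direct multiplication costs $O(qn^2)$, and exact lazy sampling [14] costs $O(q^2n)$. The gain therefore arises when the matrix is used many times.

### 5.2. Remaining gaps

The exponent $3/2$ is the limit of the count in Section 1.2. A spike of side $K\le\sqrt n$ with bounded entries has energy $O(K^2)$ and costs order $K$, so energy $n^2$ costs order $n^2/K$. This is a limitation of the construction, not a lower bound for the problem. Whether an established assumption gives near-linear trapdoors over the reals remains open.

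The sampler in part (a) takes time $n^{O(1/\varepsilon)}$, and we do not know how to make it subquadratic. Finally, planted clique can be solved in time $n^{O(\log n)}$, so this approach cannot prove subexponential security.

## 6. Proofs

### 6.1. Proof of Lemma 1

The degree-$j$ part of the likelihood ratio has squared norm $\mathbb E\langle X,X'\rangle^j/j!$, where $X'$ is an independent copy of $X$.

For the sparse spike, $\langle X,X'\rangle=\mu^2\langle\xi,\xi'\rangle\langle\zeta,\zeta'\rangle$. Each inner product on the right is bounded in absolute value by the overlap of two supports. The $i$th factorial moment of this overlap is at most $(K^2/n)^i\le1$. The degree-$j$ part therefore has norm $O(\mu^j)$, which gives the first bound.

For the spherical spike, the odd parts vanish. For even $j$ we have $\mathbb E\langle u,u'\rangle^j\le(j-1)!!\,n^{-j/2}$ and $((j-1)!!)^2\le j!$. The squared norm of the degree-$j$ part is thus at most $(\beta^2/n)^j\le\mu^{2j}$. Summing over $j>d$ gives the second bound.

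Both spikes are symmetric about zero, and both have covariance $\beta^2/n^2$ times the identity. Hence $L_3=\widetilde L_3$, and the third bound follows from the first two. ∎

### 6.2. Proof of Lemma 2

For a test $F$, put
$$
g(M)=\mathbb EF(RMR')-\mathbb EF(HMH').
$$
Apply (3) in each variable to the function $(H,H')\mapsto F(HMH')$, and average over $M=B$. Since $B$ is invariant,
$$
\mathbb Eg(B)^2\le\Big(1-\frac1{2n}\Big)^{2n\log^2n}=\mathrm{negl}.
$$

Fix $a>0$. By repeated sampling, a test can estimate $g$ to within $n^{-a}$ w.o.p. Let it accept when the estimate exceeds $2n^{-a}$ in absolute value. This test accepts $B$ with negligible probability, and hence also accepts $A$ with negligible probability. Since $|g|\le1$, we obtain $|\mathbb Eg(A)|\le3n^{-a}+\mathrm{negl}$. As $a$ is arbitrary, the lemma follows. ∎

### 6.3. Proof of Lemma 3

Suppose that $\mathbb EF(W+X^\circ)>n^{-a}$ for infinitely many $n$, and restrict attention to these $n$. Put $\kappa=2K$.

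$1^\circ$ *A test on graphs.* Given a graph on $2n$ vertices, relabel it at random and take the lower-left $n\times n$ block of its adjacency matrix. Replace each entry $i\in\{0,1\}$ by an independent draw from $\mathcal F_i$, with $\mu=\mu^\circ$. Multiply the rows and columns by random signs, and apply $F$. Let $f$ be the resulting acceptance probability. It is invariant under relabeling.

By (4), under $\mathcal G(2n,1/2)$ the matrix is within negligible total variation of $W$. Hence $\mathbb Ef\le2n^{-a-3}$ in this case.

Under $\mathcal G(2n,1/2,\kappa)$, the clique splits evenly between the two halves with probability at least $1/(\kappa+1)$, because the even split is the mode of the hypergeometric law. Given this event, the matrix is within negligible total variation of $W+X^\circ$. Hence $p:=\mathbb Ef\ge n^{-a-1}$ in this case.

$2^\circ$ *Amplification.* Let $N=\lceil n^{1-\delta}\rceil$. Given a graph $\Gamma$ on $[N]$, extend it to $[2n]$ using fresh fair coins and run the test above. Repeat this $\lceil n^{a+2}\rceil$ times, and accept if any run accepts. Under $\mathcal G(N,1/2)$, the acceptance probability is $O(1/n)$.

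Under $\mathcal G(N,1/2,\kappa)$, we may assume by symmetry that the clique is $[\kappa]$. Let $\nu$ be the law of the extended graph, which is uniform on the pairs not contained in $[\kappa]$. Let $\nu'$ have density $f/p$ with respect to $\nu$. Then $\mathrm{KL}(\nu'\|\nu)\le\log(1/p)$.

Choose a uniform $N$-element set $U$ with $[\kappa]\subset U\subset[2n]$. Each pair not contained in $[\kappa]$ lies in $U$ with probability at most $N/n$. By Shearer's inequality, the marginals on $U$ satisfy
$$
\mathbb E_U\,\mathrm{KL}(\nu'_U\|\nu_U)\le\frac Nn\log\frac1p=o(1).
$$
By symmetry, this divergence is the same for every $U$, including $U=[N]$.

For $U=[N]$, the density of $\nu'_U$ with respect to $\nu_U$ is $\mathbb E[f\mid\Gamma]/p$. Pinsker's inequality gives $\mathbb E[f\mid\Gamma]\ge p/2$ with probability $1-o(1)$. The repeated test therefore accepts with probability $1-o(1)$.

Its total error tends to zero along a subsequence, while
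$$
\frac{\log\kappa}{\log N}\to\frac{1/2-\delta}{1-\delta}<\frac12 .
$$
This contradicts Hypothesis 1. ∎

### 6.4. Proof of Lemma 4

Let $\theta=\mu/\mu^\circ\le n^{-\delta}$, and define
$$
F_\theta(A)=\mathbb EF\big(\theta A+\sqrt{1-\theta^2}\,W\big).
$$
This operation multiplies the Hermite coefficient of index $\alpha$ by $\theta^{|\alpha|}$. Write $F_\theta=p+g$, where $p$ is the part of degree at most $d$. Then $\|p\|_2\le1$ and $\|g\|_2\le\theta^{d+1}$. Since $\mathbb Eh_\alpha(W+x)=x^\alpha/\sqrt{\alpha!}$, and since $\theta X^\circ$ has the law of $X$,
$$
\mathbb Eg(W+X^\circ)=\mathbb EF(W+X)-\mathbb E[F(W)L_d(W)].\tag{8}
$$

Put $\tau=n^{-a-1}$. A test can estimate $g$ to within $\tau$ w.o.p., by sampling $F_\theta$ and storing the $n^{O(d)}$ coefficients of $p$. Let it accept when the estimate exceeds $2\tau$ in absolute value. It accepts $W$ with probability at most $\theta^{2d}/\tau^2+\mathrm{negl}$. For $d$ large in terms of $a$ and $\delta$, Lemma 3 gives
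$$
\mathbb P\{|g(W+X^\circ)|>3\tau\}\le\tau^2 .
$$

It remains to bound the contribution of this event. Let $L^\circ_{2d}$ be the truncated likelihood ratio for $X^\circ$. Hypercontractivity and Lemma 1 give
$$
\mathbb E\,p(W+X^\circ)^2=\mathbb E[p(W)^2L^\circ_{2d}(W)]\le\|p\|_4^2\,\|L^\circ_{2d}\|_2=O(1).
$$
Since $0\le F_\theta\le1$, we also have $\mathbb Eg(W+X^\circ)^2=O(1)$. By Cauchy–Schwarz, the left side of (8) is $O(\tau)$, which proves the lemma. ∎

### 6.5. Proof of Lemma 5

Fix $d=\lceil2/\delta\rceil$, so that $\mu^d\le n^{-4}$. Put $h=L_d-\widetilde L_d$.

$1^\circ$ *A potential.* Let $A'$ be obtained from $A$ by applying a random plane rotation on the left or on the right, each with probability $1/2$. Let $P$ be the corresponding Markov operator. It is reversible for the Gaussian measure and preserves the polynomials of degree at most $d$. Applying (3) on each orbit shows that $0\le P\le1-1/(4n)$ on the functions orthogonal to the invariant ones.

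Since $HXH'$ has the law of $\widetilde X$, the invariant part of $L_d$ is $\widetilde L_d$. Thus $h$ is orthogonal to the invariant functions, and
$$
\psi=\sum_{k\ge0}P^kh
$$
is a polynomial of degree at most $d$ satisfying
$$
(I-P)\psi=h,\qquad\langle\psi,(I-P)\psi\rangle\le4n\|h\|_2^2 .
$$
Its coefficients can be computed to exponential accuracy in time $n^{O(d)}$.

The operator $P$ is an average of orthogonal projections $\Pi$, one for each choice of side and plane, where $\Pi$ averages over the angle. The polynomial $\psi$ is unchanged by row permutations, column permutations and transposition. Hence $\|\psi-\Pi\psi\|_2^2$ is the same for every $\Pi$, and it equals $\langle\psi,(I-P)\psi\rangle$. For each fixed plane rotation, the difference $\psi(W)-\psi(W')$ therefore has $L^2$ norm at most
$$
2\|\psi-\Pi\psi\|_2\le4\sqrt n\,\|h\|_2=O(\sqrt n\,\mu^4).
$$
Let $T=\lceil\sqrt n\rceil$. By (1), $|\psi(W)-\psi(W')|\le T/2$ w.o.p.

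$2^\circ$ *The rotations.* Let $q_i=L_d-(i/T)h$, so that $q_0=L_d$ and $q_T=\widetilde L_d$. For $i=0,\dots,T-1$, propose the move $A\to A'$ and accept it with probability
$$
\alpha_i(A,A')=\min\left\{1,\ \frac{(\psi(A)-\psi(A'))_+}{T\max\{q_i(A),1/2\}}\right\}.
$$
The accepted left rotations form $R$, and the accepted right rotations form $R'$.

By reversibility, step $i$ maps the signed density $q_i$, taken with respect to the Gaussian measure, to
$$
q_i(A)-\mathbb E\big[q_i(A)\alpha_i(A,A')-q_i(A')\alpha_i(A',A)\,\big|\,A\big].
$$
By Lemma 1 and (1), $q_i(W)\ge1/2$ and $q_i(W')\ge1/2$ w.o.p. Together with $1^\circ$, this shows that w.o.p. the expression in brackets equals $(\psi(A)-\psi(A'))/T$. The conditional mean of the latter is $h(A)/T$.

All of these functions have polynomially bounded $L^2$ norm, so the exceptional event contributes a negligible amount in $L^1$. Step $i$ therefore maps $q_i$ to $q_{i+1}$, up to negligible $L^1$ error.

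For a test $F$, let $F^\dagger(A)=\mathbb EF(RAR')$, which is again a test. Markov kernels are contractions in $L^1$, so
$$
\mathbb E[F^\dagger(W)L_d(W)]=\mathbb E[F(W)\widetilde L_d(W)]+\mathrm{negl}.\tag{9}
$$

Given $a>0$, choose a sufficiently large $d'\ge d$. This degree appears only in the analysis. With $\eta=n^{-3}$, we apply Lemma 4, then (2), then (9) and (2), and finally Lemma 1:
$$
\begin{aligned}
\mathbb EF^\dagger(W+X)
&\le\mathbb E[F^\dagger(W)L_{d'}(W)]+n^{-a}\\
&\le(1+\eta)\,\mathbb E[F^\dagger(W)L_d(W)]+O(n^{-a})\\
&\le(1+\eta)^2\,\mathbb E[F(W)\widetilde L_{d'}(W)]+O(n^{-a})\\
&\le(1+\eta)^2\,\mathbb EF(W+\widetilde X)+O(n^{-a}).
\end{aligned}
$$
Since $a$ is arbitrary,
$$
R(W+X)R'\preceq_{3n^{-3}}W+\widetilde X.\tag{10}
$$

$3^\circ$ *Extracting a spike.* Given $M=W+\widetilde X$, the posterior density of $(u,v)$ is proportional to $\exp(\beta u^\top Mv)$. If $\widehat X$ is an exact posterior draw of the spike, then $(M-\widehat X,\widehat X)$ has the law of $(W,\widetilde X)$.

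It therefore suffices to give an efficient sampler with the following guarantee whenever $\|M\|\le n$: apart from a negligible failure probability, its law is at most $1+n^{-3}$ times the posterior. Applying this sampler to both sides of (10) proves the lemma.

By the theorem of Ge, Lee, Lu and Risteski [9], the density proportional to $\exp(w^\top\Sigma w)$ on a unit sphere can be sampled exactly, in expected time polynomial in the dimension and in $\|\Sigma\|$. Use their algorithm to draw $w=(x,y)\in S^{2n-1}$ with density proportional to $\exp(2\beta x^\top My)$.

Put $t=|x|^2$ and $\beta_t=2\beta\sqrt{t(1-t)}$. Given $t$, the directions of $x$ and $y$ have density proportional to $\exp(\beta_tu^\top Mv)$. The density of $t$ is proportional to
$$
(t(1-t))^{n/2-1}\,\mathbb E_{u,v}\cosh(\beta_tu^\top Mv),
$$
which is symmetric and unimodal about $1/2$. Hence $|t-1/2|\le n^{-3}$ with probability at least $2n^{-3}$. W.o.p., polynomially many trials produce such a draw.

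For that draw, $|\beta_t-\beta|\le4\beta n^{-6}$. The density of its directions is thus at most
$$
\exp(8\beta n^{-6}\|M\|)\le1+n^{-3}
$$
times the posterior density. We return $\widehat X=\beta xy^\top/(|x||y|)$. ∎

### 6.6. Proof of Lemma 6

Since $bK\le n$, w.o.p. each row index and each column index lies in at most $\log n$ of the $b$ supports that make up $S_j$. On this event, $\|S_j\|\le\mu K\log n\le\sqrt n$. The random signs also give $\mathbb ES_j^\top S_j=(b\beta^2/n)I$.

Consider
$$
M=\sum_jH_j'^{\top}S_j^\top S_jH_j',\qquad\mathbb EM=\sigma^2nI.
$$
Discarding the terms of norm greater than $n$ changes the law and the mean negligibly. The matrix Chernoff inequality [20] then gives $\|M/(\sigma^2n)-I\|\le0.01$, except with probability $2ne^{-c\sigma^2}+\mathrm{negl}$. Condition on values of the $S_j$ and $H_j'$ for which this holds.

For a fixed unit vector $x$,
$$
\sum_jH_jS_jH_j'x=\sum_ja_j\omega_j,
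$$
where the $\omega_j$ are independent uniform unit vectors and $|a|^2=x^\top Mx$. The length of this sum has second moment $|a|^2$, and it is an $|a|$-Lipschitz function of $(\omega_j)_j$. By concentration on products of spheres [13], the length is within $1\%$ of $|a|$, except with probability $2e^{-c'n}$.

Let $r=\lfloor c_0n\rfloor$, and take a $1/4$-net of size at most $9^r$ for the unit vectors supported on the first $r$ coordinates. For small enough $c_0$, a union bound shows that w.o.p. the squared length is within $4\%$ of $\sigma^2n$ at every point of the net. It is then within $8\%$ for all such unit vectors. Finally, $\|W\|\le3\sqrt n=o(\sigma\sqrt n)$ w.o.p., and the lemma follows. ∎

## References

[1] Ailon, N. and Chazelle, B. (2009). The fast Johnson–Lindenstrauss transform and approximate nearest neighbors. *SIAM J. Comput.* **39**.

[2] Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. In *COLT*.

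[3] Braverman, M. and Newman, S. (2025). Practical secure delegated linear algebra with trapdoored matrices. arXiv:2502.13060.

[4] Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. In *COLT*.

[5] Carlen, E. A., Carvalho, M. C. and Loss, M. (2003). Determination of the spectral gap for Kac's master equation and related stochastic evolution. *Acta Math.* **191**.

[6] Diaconis, P. and Shahshahani, M. (1987). The subgroup algorithm for generating uniform random variables. *Probab. Engrg. Inform. Sci.* **1**.

[7] Dudeja, R., Lu, Y. M. and Sen, S. (2023). Universality of approximate message passing with semirandom matrices. *Ann. Probab.* **51**.

[8] Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. *J. Math. Phys.* **43**.

[9] Ge, R., Lee, H., Lu, J. and Risteski, A. (2021). Efficient sampling from the Bingham distribution. In *ALT*.

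[10] Hirahara, S. and Shimizu, N. (2024). Planted clique conjectures are equivalent. In *STOC*.

[11] Jain, V., Pillai, N. S., Sah, A., Sawhney, M. and Smith, A. (2022). Fast and memory-optimal dimension reduction using Kac's walk. *Ann. Appl. Probab.* **32**.

[12] Juels, A. and Peinado, M. (2000). Hiding cliques for cryptographic security. *Des. Codes Cryptogr.* **20**.

[13] Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. Amer. Math. Soc.

[14] Lu, Y. M. (2021). Householder Dice: A matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. *IEEE Trans. Inform. Theory* **67**.

[15] Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. *Ann. Statist.* **43** 1089–1116.

[16] Maslen, D. K. (2003). The eigenvalues of Kac's master equation. *Math. Z.* **243**.

[17] Moser, J. (1965). On the volume elements on a manifold. *Trans. Amer. Math. Soc.* **120**.

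[18] Nagda, A. and Raghavendra, P. (2025). On optimal distinguishers for Planted Clique. arXiv:2505.01990.

[19] Sotiraki, A. (2016). Authentication protocol using trapdoored matrices. Master's thesis, MIT.

[20] Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12**.

[21] Vaikuntanathan, V. and Zamir, O. (2025). Improving algorithmic efficiency using cryptography: Trapdoored matrices and applications. arXiv:2502.13065.

[22] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.
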